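\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{observ}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\newtheorem{alphprob}{Problem}
\renewcommand{\thealphprob}{\Alph{alphprob}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large Chromatic-choosability fails for star edge-colorings and neighbor-distinguishing edge-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Mohar, and \v{S}\'amal (2013) asked whether the star chromatic index of every graph equals its list version. We show that the answer is no, already for a subcubic planar graph with star chromatic index $3$. We also show that the difference can be almost linear: for every large $k$, there is a bipartite graph with star chromatic index $k$ and list star chromatic index at least $k+k^{1-o(1)}$.

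Hor\v{n}\'ak and Wo\'zniak (2012) conjectured the same equality for neighbor-distinguishing edge-colorings. We disprove their conjecture by bipartite graphs of every maximum degree at least $3$. The constructions follow an idea that Hasanvand used for squares of graphs.

\medskip
\noindent{\small {\it Keywords}: Star edge-coloring; list coloring; neighbor-distinguishing index; subcubic; planar; bipartite.}
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. Given a proper edge-coloring $\varphi$, we write $S(x)$ for the set of colors on the edges at a vertex $x$. A color outside $S(x)$ is {\bf missing} at $x$. The coloring is a {\bf star edge-coloring} if every path and every cycle with four edges receives at least three colors. It is {\bf neighbor-distinguishing} (or adjacent vertex distinguishing) if $S(x)\neq S(y)$ for every edge $xy$. The least numbers of colors in such colorings are the {\bf star chromatic index} $\chi'_s(G)$ and the {\bf neighbor-distinguishing index} $\chi'_a(G)$; the latter is defined when $G$ has no isolated edge. The {\bf list versions} $\ch'_s(G)$ and $\ch'_a(G)$ are the least integers $k$ for which such a coloring can be chosen from any lists of size $k$ on the edges.

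We call a vertex $x$ {\bf safe} if every two distinct neighbors $y,y'$ of $x$ satisfy
\begin{equation}\label{eq:safe}
\varphi(xy)\notin S(y')\quad\text{or}\quad \varphi(xy')\notin S(y).
\end{equation}
This condition fails exactly when $yxy'$ extends at both ends to a $2$-colored path or cycle with four edges. Thus a proper edge-coloring is a star edge-coloring if and only if all vertices are safe. Note that (\ref{eq:safe}) always holds when $y$ or $y'$ is a leaf.

The List Coloring Conjecture predicts that lists never increase the chromatic index, and Galvin~\cite{Galvin} proved it for bipartite graphs. In 2013 Dvo\v{r}\'ak, Mohar, and \v{S}\'amal raised the corresponding question for star edge-colorings; see also the survey~\cite{LS}.

\begin{alphprob}[\cite{DMS}]\label{prob:star}
Does $\ch'_s(G)=\chi'_s(G)$ hold for every graph $G$?
\end{alphprob}

Several bounds on $\chi'_s$ have since been extended to lists with no loss. Lu\v{z}ar, Mockov\v{c}iakov\'a, and Sot\'ak (2019)~\cite{LMS} did this for the bound $7$ on subcubic graphs, and Han, Li, Luo, and Miao (2019)~\cite{HLLM} for the bound $\lfloor 3\Delta/2\rfloor$ on trees. We know of no earlier graph separating the two parameters. In Sections~\ref{sec:planar} and~\ref{sec:gap} we answer Problem~\ref{prob:star} negatively in two ways.

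\begin{thm}\label{thm:main}
There are infinitely many connected subcubic planar graphs $G$ with $\chi'_s(G)=3<\ch'_s(G)$. Moreover, for every large integer $k$, there is a bipartite graph $G$ with $\chi'_s(G)=k$ and $\ch'_s(G)\ge k+k^{1-o(1)}$.
\end{thm}

Neighbor-distinguishing edge-colorings were introduced by Zhang, Liu, and Wang (2002)~\cite{ZLW}. In 2012 Hor\v{n}\'ak and Wo\'zniak studied the list version and conjectured that the next problem has a positive answer.

\begin{alphprob}[\cite{HW}]\label{prob:avd}
Does $\ch'_a(G)=\chi'_a(G)$ hold for every graph $G$ without isolated edges?
\end{alphprob}

Kwa\'sny and Przyby{\l}o (2019)~\cite{KP} proved that $\ch'_a(G)\le(1+o(1))\Delta(G)$, so the conjecture is asymptotically true. In Section~\ref{sec:avd} we show that it is false for every maximum degree at least $3$.

Our method comes from the counterexamples of Hasanvand (2022)~\cite{Has} to the List Square Coloring Conjecture. He takes one color more than the chromatic number and uses the lists $\bar i$, each consisting of all colors except $i$. A large part of the graph gets one common list, and its coloring is determined up to the names of the colors. The other lists are placed so that, however the colors are named, the additional color is forced on two adjacent vertices. Sections~\ref{sec:planar} and~\ref{sec:avd} carry out this plan for edge-colorings. In Section~\ref{sec:gap} each list omits a whole block of colors. That construction is also guided by his use of the join of an independent set with two disjoint cliques, and by the classical bad lists for complete multipartite graphs~\cite{ERT,Kierstead}. Its main new part is a graph that does the work of those cliques in a star edge-coloring.

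A closely related recent result is the disproof of the List Total Coloring Conjecture by Noel (2026)~\cite{Noel}, extended in~\cite{CGMN}.

\section{Solution to Problem~\ref{prob:star}: Subcubic planar graphs}\label{sec:planar}

With three colors, a star edge-coloring is periodic along short paths between vertices of degree $3$. The following construction uses paths of two different lengths to turn this periodicity into rigidity.

\begin{thm}\label{thm:planar}
There are infinitely many connected subcubic planar graphs $G$ of girth $12$ with $\chi'_s(G)=3<\ch'_s(G)$. The bad lists use four colors in total.
\end{thm}

\begin{proof}
Let $\Theta$ be the subdivision of $K_{2,3}$ with parts $\{y,z\}$ and $\{x_{-1},x_0,x_1\}$ in which $x_i$ is joined to $y$ by a path of length $\ell_i$ and to $z$ by a path of length $\ell'_i$, where
$$(\ell_{-1},\ell'_{-1})=(3,4),\qquad(\ell_0,\ell'_0)=(3,3),\qquad(\ell_1,\ell'_1)=(4,3).$$
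Thus $\ell_i-\ell'_i=i$. We call the vertices $x_i$ the ports of $\Theta$.

Let $T$ be a tree with at least six leaves whose other vertices have degree $3$. Take a copy of $\Theta$ for each vertex of $T$. For each edge of $T$, join a port of one corresponding copy to a port of the other by a new path of length $4$. Do this so that no port is used twice and each copy at a leaf uses $x_{-1}$. Finally, in each copy at a leaf, join $x_0$ to $x_1$ by a new path of length $6$. We call the middle vertex of such a path a {\bf center}, and the two edges at a center {\bf special}.

The resulting graph $G$ is connected and subcubic. Its blocks are edges and subdivisions of $K_{2,3}$ or of $K_{2,3}$ plus an edge, so it is planar. The chosen lengths give girth $12$. Let $G_0$ be obtained from $G$ by deleting the centers.

We first describe an arbitrary star edge-coloring of $G_0$ with colors in $\Z_3$. Let $u$ be a vertex of degree $3$, so that $S(u)=\Z_3$. For each of the three paths leaving $u$, map its first color to its second color. This map on $\Z_3$ has no fixed point, and it has no $2$-cycle because $u$ is safe. It therefore has the form $a\mapsto a+\eps(u)$ with $\eps(u)\in\{1,-1\}$. We call $\eps(u)$ the {\bf sign} of $u$.

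On a path leaving $u$, the third color differs from the first, since the second color also occurs at $u$. Applying this at both ends gives the following property.

\begin{itemize}
\item[(P)] On each of the paths of length $3$ or $4$ in the construction, the colors read from an end $u$ form an arithmetic progression with difference $\eps(u)$. In particular, the two ends have opposite signs.
\end{itemize}

Consider one copy of $\Theta$. By (P), the vertices $y$ and $z$ have a common sign $\eps$, and the ports have sign $-\eps$. Every permutation of $\Z_3$ is affine. So the paths from $y$ and $z$ to $x_i$ start with colors $\alpha+\lambda i$ and $\alpha'+\lambda' i$, for some $\alpha,\alpha'\in\Z_3$ and $\lambda,\lambda'\in\{1,-1\}$. They reach $x_i$ with the colors
\begin{equation}\label{eq:arrive}
\alpha+\lambda i+(\ell_i-1)\eps\qquad\text{and}\qquad\alpha'+\lambda' i+(\ell'_i-1)\eps.
\end{equation}
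The difference of these colors is $\alpha-\alpha'+(\lambda-\lambda'+\eps)i$. It is nonzero for all $i$ if and only if $\alpha\ne\alpha'$ and $\lambda-\lambda'=-\eps$ in $\Z_3$, that is,
\begin{equation}\label{eq:rigid}
\alpha\neq\alpha',\qquad\lambda=\eps,\qquad\lambda'=-\eps.
\end{equation}
The three colors at $x_i$ have sum zero. By (\ref{eq:arrive}) and (\ref{eq:rigid}), the edge leaving the copy at $x_i$ has color $-\alpha-\alpha'-(\ell_i+\ell'_i-2)\eps$. Hence, if this color is $\beta$ at $x_0$, then it is $\beta-\eps$ at $x_1$ and at $x_{-1}$. We call $(\eps,\beta)$ the {\bf state} of the copy.

There are six possible states, and the state is determined by the sign and the outgoing color at any one port. By (P), two ports joined by a path of length $4$ have opposite signs and equal outgoing colors. Since $T$ is a tree, exactly six assignments of states to the copies obey these rules. Denote them by $\Sigma_1,\ldots,\Sigma_6$.

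Each $\Sigma_h$ comes from a proper coloring of $G_0$ satisfying (P). Indeed, every element of $\Z_3$ is a sum of two distinct elements, so (\ref{eq:rigid}) can be met with any prescribed state. Extend this coloring to $G$ by continuing the progressions from $x_0$ and $x_1$ up to each center, and call the result $\varphi_h$. The two special edges at a center receive $\beta-2\eps$ and $\beta-3\eps$, so $\varphi_h$ is proper.

To see that $\varphi_h$ is a star edge-coloring, call a vertex a break if it is a center or has degree $3$. Any two breaks are at distance at least $3$. Take a path with four edges. If its middle vertex is not a break, then the path contains three consecutive terms of one progression, and so it has three colors. If its middle vertex is a break, then its colors read outward are $a,a+\delta$ and $a',a'+\delta$, with the same $\delta\in\{1,-1\}$. Having only two colors would mean $a'=a+\delta$ and $a=a'+\delta$, which is impossible in $\Z_3$. Thus $\chi'_s(G)=3$.

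Now add a fourth color $\infty$, and put $\bar a=(\Z_3\cup\{\infty\})\setminus\{a\}$. Choose six distinct centers $o_1,\ldots,o_6$. Give each edge $e$ at $o_h$ the list $\overline{\varphi_h(e)}$, and give every other edge the list $\Z_3$.

Assume that $\varphi$ is a star edge-coloring from these lists. Its restriction to $G_0$ has the states $\Sigma_h$ for some $h$. Let $e$ be an edge at $o_h$. It is the third edge of a path leaving a port, and $\varphi$ agrees with $\varphi_h$ on the first two edges of that path. As before, $e$ cannot repeat either of their colors. The remaining color of $\Z_3$ is $\varphi_h(e)$, which is not in the list of $e$. So both edges at $o_h$ have color $\infty$, a contradiction.
\end{proof}

\section{Solution to Problem~\ref{prob:star}: Bipartite graphs with an almost linear gap}\label{sec:gap}

\subsection{A graph that leaves few colors missing}

We want to forbid almost all colors on certain edges. One would like to place many large stars next to such an edge, but (\ref{eq:safe}) does not allow a vertex to have many neighbors that each see almost every color. We therefore use three vertices, each of which misses many colors, but which have few missing colors in common.

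Let $k,s,m$ be positive integers with $k\ge 12s$ and $s\ge m$. In this section the index $a\in\{1,2,3\}$ is read modulo $3$. The graph $F=F(k,s,m)$ has a vertex $z$, three {\bf terminals} $w_1,w_2,w_3$, and six disjoint sets $A_a,B_a$, each consisting of $s$ {\bf middle vertices}. Each vertex of $A_a$ is adjacent to $z$, $w_{a+1}$, and $w_{a+2}$. Each vertex of $B_a$ is adjacent to $z$ and $w_a$. Finally, pendant edges are added at $z$ and at the terminals so that
$$d(z)=k,\qquad d(w_1)=k-3s-m,\qquad d(w_2)=d(w_3)=k-3s.$$
Each terminal has $3s$ middle neighbors, and no middle vertex is adjacent to all three terminals.

\begin{lem}\label{lem:few}
Let $\varphi$ be a proper edge-coloring of $F$ with colors from a set $L$ of size $k+g$, in which all middle vertices are safe. Then at most $m+6g$ colors of $L$ are missing at all three terminals.
\end{lem}

\begin{proof}
Let $R_a$ be the set of the $3s$ colors $\varphi(xz)$, where $x$ is a middle neighbor of $w_a$. Exactly $g$ colors of $L$ are missing at $z$, so all but at most $g$ of these vertices $x$ satisfy $\varphi(xw_a)\in S(z)$. For each such $x$, (\ref{eq:safe}) gives $\varphi(xz)\notin S(w_a)$. Thus at least $3s-g$ colors of $R_a$ are missing at $w_a$.

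By the degrees of the terminals, the set $L\setminus(S(w_a)\cup R_a)$ has at most $m+2g$ elements for $a=1$, and at most $2g$ elements for $a=2,3$. Since $R_1\cap R_2\cap R_3=\emptyset$, a color of $L$ missing at all terminals belongs to one of these three sets.
\end{proof}

The next lemma shows that the bound is attained when $g=0$, with much freedom in the choice of colors.

\begin{lem}\label{lem:color}
Let $Z_1,Z_2,Z_3,R$ be disjoint subsets of $[k]$ with $|Z_a|=s$ and $|R|=9s$, and let $M\subseteq Z_1$ have size $m$. Then $F$ has a star edge-coloring with colors from $[k]$ such that, for each $a$,
\begin{enumerate}
\item[(i)] $S(w_a)\cap(Z_1\cup Z_2\cup Z_3)=Z_a\setminus M$;
\item[(ii)] every edge from $w_a$ to a middle vertex has a color in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Split $R$ into sets $Y_1,Y_2,Y_3$ of size $s$ and a set $Y_0$ of size $6s$. Use the colors of $Z_a$ on the edges from $z$ to $A_a$, those of $Y_a$ on the edges from $z$ to $B_a$, and those of $Y_{a+2}$ on the edges from $w_{a+1}$ to $A_a$, in each case bijectively. Give distinct colors of $Y_0$ to the remaining $6s$ non-pendant edges. The degrees allow us to color the pendant edges properly so that
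$$S(z)=[k],\qquad S(w_a)=[k]\setminus(Z_{a+1}\cup Z_{a+2}\cup Y_a\cup M).$$
Then (i) and (ii) hold. It remains to check (\ref{eq:safe}) for pairs of neighbors that are not leaves.

\begin{itemize}
\item At $x\in A_a$, the color of $xz$ lies in $Z_a$ and is missing at both adjacent terminals. The color of $xw_{a+1}$ lies in $Y_{a+2}$ and is missing at $w_{a+2}$.
\item At $x\in B_a$, the color of $xz$ lies in $Y_a$ and is missing at $w_a$.
\item At $z$, the color of an edge to $A_a$ occurs at no other middle vertex. The color of an edge to $B_a$ occurs at no other vertex of $B_1\cup B_2\cup B_3$.
\item At $w_a$, an edge to a middle vertex has its color in $Y_0$ or in $Y_{a+1}$. In the first case this color occurs at no other middle vertex. In the second case the only other middle vertex with this color is in $B_{a+1}$, and it is not adjacent to $w_a$.
\end{itemize}
So every vertex is safe.
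\end{proof}

\subsection{Bipartite graphs with large maximum degree}

We will connect many copies of $F$ according to the hyperplanes of an affine space. The connecting edges are colored by means of the following bound. Logarithms written as $\log$ have base $2$.

\begin{thm}[Dvo\v{r}\'ak, Mohar, and \v{S}\'amal~\cite{DMS}]\label{thm:DMS}
There is a constant $c_0>0$ such that every graph $G$ with maximum degree $\Delta\ge2$ satisfies $\chi'_s(G)\le\Delta\cdot2^{c_0\sqrt{\log\Delta}}$.
\end{thm}

\begin{thm}\label{thm:gap}
There is a constant $c$ such that, for every sufficiently large integer $k$, some bipartite graph $G$ with $O(k^2)$ edges satisfies
$$\chi'_s(G)=\Delta(G)=k\qquad\text{and}\qquad \ch'_s(G)\ge k+k\cdot2^{-c\sqrt{\log k}}.$$
\end{thm}

\begin{proof}
{\bf The parameters.} Put $\gamma=2^{c_0\sqrt{\log k}}$ and $n_0=k/(40\gamma)$. Let $p$ be the power of $2$ with $2^{14}\gamma\le p<2^{15}\gamma$, and put $\rho=4p$. Let $m=\rho^{d-1}$ be the largest power of $\rho$ with $2pm\le n_0$. Then
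\begin{equation}\label{eq:m}
m>\frac{n_0}{2p\rho}>\frac{k}{2^{39}\gamma^3}.
\end{equation}
In particular, $d\ge2$ for large $k$, and $m/p\to\infty$.

Let $X$ be the $d$-dimensional affine space over the field of order $\rho$. It has $N=\rho m$ points, and each hyperplane has $m$ points. Each point lies in $r=(N-1)/(\rho-1)$ hyperplanes, where $m\le r\le2m$. Two distinct points lie in $(m-1)/(\rho-1)\le r/\rho$ common hyperplanes. Put $b=\lfloor n_0/(pr)\rfloor\ge1$ and $n=bpr$, so that $n_0/2<n\le n_0$.

Let $\mathcal F$ be the set of triples $f=(H,j,h)$, where $H$ is a hyperplane, $j\in[p]$, and $h\in[b]$. We say that $f$ contains the points of $H$. Every point is contained in $n$ triples, and two distinct points are contained in at most $n/\rho$ common triples. By double counting, $|\mathcal F|=Nn/m$.

Let $I$ be the bipartite graph with parts $\{v_{x,i}:x\in X,\ i\in[p]\}$ and $\mathcal F$, in which $v_{x,i}$ is adjacent to the triples containing $x$. The degrees in the two parts are $n$ and $pm\le n$. Put $\sigma=\chi'_s(I)$ and $s=\sigma+m$. Theorem~\ref{thm:DMS} and the choice of $m$ give
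\begin{equation}\label{eq:sizes}
\sigma\le n\gamma\le k/40,\qquad s\le k/20,\qquad N\le 2n_0\le k/20.
\end{equation}

\medskip\noindent{\bf The graph.} Start with the vertices $v_{x,i}$. For each $i\in[p]$, add a vertex $u_i$ adjacent to all $v_{x,i}$ with $x\in X$, and add pendant edges at $u_i$ until it has degree $k$. For each $f\in\mathcal F$, add a copy $F_f$ of $F(k,s,m)$ with terminals $w^f_1,w^f_2,w^f_3$. At each of these terminals, choose $pm$ adjacent leaves and identify them bijectively with the $pm$ neighbors of $f$ in $I$. There are enough leaves, since $k-6s-m\ge k/2\ge pm$. The edges to the identified leaves still count as edges of $F_f$.

Call the resulting graph $G$. It is bipartite: one part consists of the vertices $u_i$, the terminals, and the copies of $z$. Its maximum degree is $k$, since $d(v_{x,i})=3n+1$. It has $O(k^2)$ edges, since $|\mathcal F|=\rho n=O(k)$. For each $a$, the edges between the vertices $v_{x,i}$ and the terminals $w^f_a$ form a copy $I_a$ of $I$.

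\medskip\noindent{\bf A coloring with $k$ colors.} By (\ref{eq:sizes}), we have $3\sigma+9s+N\le k$. So we can choose disjoint subsets of $[k]$ as follows: sets $Q_1,Q_2,Q_3$ of size $\sigma$, a set $R$ of size $9s$, and a set of size $N$, which we identify with $X$. Give $u_iv_{x,i}$ the color $x$, and color the pendant edges at $u_i$ with the other $k-N$ colors. Give each $I_a$ a star edge-coloring with colors from $Q_a$.

Fix $f=(H,j,h)$. Let $D_a\subseteq Q_a$ be the set of the $pm$ colors already used at $w^f_a$. Choose disjoint $m$-subsets $H_1=H$, $H_2$, $H_3$ of $X$, and put
$$Z_a=D_a\cup(Q_{a-1}\setminus D_{a-1})\cup H_a.$$
These sets are disjoint, have size $s$, and together contain $Q_1\cup Q_2\cup Q_3$. Color $F_f$ by Lemma~\ref{lem:color} with $M=H$. By (i) and (ii), the colors of $D_a$ occur on pendant edges at $w_a$ in $F$. After permuting these pendant edges, the coloring agrees with that of $I_a$. By (i),
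\begin{equation}\label{eq:terminal}
S(w^f_a)\cap Q_a=D_a,\qquad S(w^f_a)\cap Q_{a+1}=\emptyset,\qquad S(w^f_a)\cap H=\emptyset.
\end{equation}

This is a proper edge-coloring of $G$, and $S(v_{x,i})\subseteq\{x\}\cup Q_1\cup Q_2\cup Q_3$. The middle vertices and the copies of $z$ are safe by Lemma~\ref{lem:color}. We check (\ref{eq:safe}) at the other vertices, again ignoring leaves.

\begin{itemize}
\item At $u_i$, the color $x$ of $u_iv_{x,i}$ is missing at $v_{x',i}$ whenever $x'\ne x$.
\item At $v=v_{x,i}$, the color $x$ of $vu_i$ is missing at every adjacent terminal, by the third part of (\ref{eq:terminal}). For neighbors $w^f_a$ and $w^{f'}_{a+1}$, where possibly $f=f'$, the color of $vw^{f'}_{a+1}$ is missing at $w^f_a$ by the second part. For neighbors $w^f_a$ and $w^{f'}_a$, the first part reduces (\ref{eq:safe}) to the same condition in $I_a$.
\item At $w^f_a$, two middle neighbors satisfy (\ref{eq:safe}) by Lemma~\ref{lem:color}. Two neighbors of the form $v_{x,i}$ satisfy it because they do so in $I_a$. For a mixed pair, the edge to the middle vertex has a color in $R$, which is missing at every $v_{x,i}$.
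\end{itemize}
Therefore $\chi'_s(G)=k$.

\medskip\noindent{\bf The lists.} Let $t$ be the largest integer with $(p-1)t<k+m/12$, and put $g=(p-1)t-k$. Since $m/p\to\infty$, for large $k$ we have
\begin{equation}\label{eq:g}
m/13\le g<m/12.
\end{equation}
Also $t\le4k/p\le k/(2^{12}\gamma)\le n/24$ and $g<m\le n/p\le n/24$. Hence
\begin{equation}\label{eq:error}
t+g+n/p\le n/8.
\end{equation}
Let $P$ be the union of disjoint sets $P_1,\ldots,P_p$, each with $t$ colors, and put $\bar j=P\setminus P_j$. Each of these lists has size $k+g$. Give all edges at $u_i$ the list $\bar i$. For $f=(H,j,h)$, give all edges of $F_f$ the list $\bar j$.

Assume that $\varphi$ is a star edge-coloring from these lists. Call a color {\bf free} at $f=(H,j,h)$ if it belongs to $\bar j$ and is missing at all three terminals of $F_f$. Let $\Phi$ be the number of pairs $(\alpha,f)$ such that $\alpha$ is free at $f$. By Lemma~\ref{lem:few} and (\ref{eq:g}),
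\begin{equation}\label{eq:upper}
\Phi\le\frac{Nn}{m}(m+6g)<\frac32Nn.
\end{equation}

For $\alpha\in P$, let $X_\alpha$ be the set of points $x$ such that $\varphi(u_iv_{x,i})=\alpha$ for some $i$. The color $\alpha$ occurs at most once at each $u_i$, so $|X_\alpha|\le p$. No color belongs to all the lists $\bar1,\ldots,\bar p$, so every point lies in at least two of the sets $X_\alpha$. Thus $\sum_\alpha|X_\alpha|\ge2N$.

Let $x\in X_\alpha$, and choose $v=v_{x,i}$ with $\varphi(u_iv)=\alpha$. Exactly $pt-k=t+g$ colors of $P$ are missing at $u_i$. So all but at most $t+g$ of the terminals $w$ adjacent to $v$ satisfy $\varphi(vw)\in S(u_i)$. Since $v$ is safe, $\alpha$ is missing at each such terminal. Furthermore, exactly $n/p$ of the $n$ triples containing $x$ have a list that omits $\alpha$. By (\ref{eq:error}), the color $\alpha$ is free at no fewer than $7n/8$ of the triples containing $x$.

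Two points share at most $n/\rho=n/(4p)$ triples, and $|X_\alpha|\le p$. Hence the number of triples at which $\alpha$ is free is at least
$$\frac{7n}{8}|X_\alpha|-\binom{|X_\alpha|}{2}\frac{n}{4p}\ \ge\ \frac{3n}{4}|X_\alpha|.$$
Summing over $\alpha$ gives $\Phi\ge\frac32Nn$, which contradicts (\ref{eq:upper}). So $\ch'_s(G)>k+g$, and the stated bound follows from (\ref{eq:m}) and (\ref{eq:g}).
\end{proof}

Theorems~\ref{thm:planar} and~\ref{thm:gap} together prove Theorem~\ref{thm:main}.

\section{Solution to Problem~\ref{prob:avd}: Bipartite graphs of every maximum degree at least three}\label{sec:avd}

Fix $n\ge3$. A {\bf cell} is a copy of $K_{n-1,n}$ in which each vertex of the larger part has exactly one further edge, called an {\bf outer edge}, and the vertices of the smaller part have no further edges. We call the vertices of the larger part ports.

When $n+1$ colors are used, each vertex of a cell misses one color. Regarding that color as the color of the vertex turns the next lemma into an elementary fact about total colorings. We claim no novelty for it; compare~\cite{Noel,CGMN}.

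\begin{lem}\label{lem:cell}
If a neighbor-distinguishing edge-coloring uses only colors from $[n+1]$ on a cell and its outer edges, then all these outer edges have the same color.
\end{lem}

\begin{proof}
Let $\alpha$ be a color missing at exactly $i_\alpha\ge1$ vertices of the smaller part. Every port is distinguished from these vertices, so $\alpha$ occurs at all $n$ ports. It occurs on exactly $n-1-i_\alpha$ edges inside the cell, and hence on $i_\alpha+1$ outer edges. The numbers $i_\alpha$ have sum $n-1$, and there are only $n$ outer edges. So there is just one such color $\alpha$, and it occurs on all outer edges.
\end{proof}

\begin{thm}\label{thm:avd}
For every $n\ge3$, there is a connected bipartite graph $G$ with maximum degree $n$ such that $\chi'_a(G)=n+1<\ch'_a(G)$. The bad lists use $n+2$ colors in total.
\end{thm}

\begin{proof}
Put $k=n+1$. For each $(i,j)\in[k]^2$, take two cells $C_{ij}$ and $D_{ij}$ and a vertex $o_{ij}$. Their outer edges are defined as follows, with each port used once. Arrange the $k^2$ cells $C_{ij}$ in a row, and join consecutive ones by an edge between ports. Join a port of $C_{ij}$ to a port of $D_{ij}$, and join another port of $D_{ij}$ to $o_{ij}$. Attach a pendant edge to every remaining port. The resulting graph $H$ is bipartite, since all its outer edges are bridges.

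Let $G$ be obtained from a left copy and a right copy of $H$ by identifying the two copies of each $o_{ij}$. Using the same bipartition on both copies shows that $G$ is bipartite. It is connected and has maximum degree $n$. It has two adjacent vertices of degree $n$, so $\chi'_a(G)\ge k$.

For the upper bound, color all outer edges on the left with $1$ and all those on the right with $2$. Color each cell by an $(n-1)\times n$ Latin rectangle whose symbols are the $n$ colors of $[k]$ other than its outer color. The outer color is then present at the ports and missing in the smaller part, so the ends of each edge inside a cell are distinguished.

The cells on one side are joined in a tree. Going down from a root, permute the $n$ inner colors of each cell so that the two ports on the edge to its parent miss different colors. Every other outer edge has ends of different degrees. Thus $\chi'_a(G)=k$.

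Now put $\bar i=\{0,1,\ldots,k\}\setminus\{i\}$. At $o_{ij}$, give the left edge the list $\bar i$ and the right edge the list $\bar j$. Give every other edge the list $\bar0=[k]$. Assume that $G$ has a neighbor-distinguishing edge-coloring from these lists. By Lemma~\ref{lem:cell}, all outer edges of the cells in the left row have one color $i\in[k]$, and all those in the right row have one color $j\in[k]$.

Consider the left edge at $o_{ij}$. If its color is not $0$, then Lemma~\ref{lem:cell} applies to the left cell $D_{ij}$ and shows that its color is $i$, which is not in its list. So its color is $0$. In the same way the right edge at $o_{ij}$ has color $0$, a contradiction.
\end{proof}

\section{A revised version of Problem~\ref{prob:star}}

Theorem~\ref{thm:gap} excludes every bound of the form $\ch'_s\le\chi'_s+O((\chi'_s)^{1-\eps})$ with $\eps>0$. For graphs whose size is polynomial in $\chi'_s$, as ours are, the exponent in that theorem is best possible. This follows from the standard random splitting of colors; see Alon~\cite{Alon}.

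\begin{observ}
If $\chi'_s(G)=k\ge1$, then $\ch'_s(G)\le\lfloor k\ln|E(G)|\rfloor+1$.
\end{observ}

\begin{proof}
Fix a star edge-coloring $\varphi$ with colors in $[k]$ and lists of the stated size. Label each color of the lists independently and uniformly by an element of $[k]$. The probability that the list of an edge $e$ has no color with label $\varphi(e)$ is less than $1/|E(G)|$. So for some labeling, every edge $e$ can take a color with label $\varphi(e)$. The color classes obtained in this way refine those of $\varphi$, and hence form a star edge-coloring.
\end{proof}

Our results do not decide the asymptotic form of Problem~\ref{prob:star}.

\begin{prob}\label{prob:asymptotic}
Is $\ch'_s(G)\le(1+o(1))\chi'_s(G)$ as $\chi'_s(G)\to\infty$?
\end{prob}

If $\chi'_s(G)=O(\Delta(G))$ for all bipartite graphs $G$, then the proof of Theorem~\ref{thm:gap} works with a constant $\gamma$ and gives a linear gap. A positive answer to Problem~\ref{prob:asymptotic} would therefore imply that the star chromatic index has no linear bound in terms of the maximum degree.

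\end{document}
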